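# Sharp lifespan and collapse of perturbed higher-order rational solitons of the defocusing nonlocal nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonlinear stability of the rational solitons of the defocusing $\mathcal{PT}$-symmetric nonlocal nonlinear Schrödinger (NNLS) equation at every order $N$. A perturbation of size $\varepsilon$ grows at most like $\varepsilon t^{(2N+2)/3}$, and the solution exists up to a time of order $\varepsilon^{-3/(2N+2)}$. Both exponents are sharp. For an open set of perturbation directions the solution collapses on this time scale, and we find the exact leading term of the collapse time. Its coefficient is given by Airy integrals at the real roots of the Yablonskii–Vorob'ev polynomials.

**Rational solitons of the defocusing NNLS equation travel on a modulationally stable plane wave, and published simulations show them surviving weak noise for some time. This paper determines how long they survive. Far from the interaction region, each soliton is a simple pole at a fixed distance from the real axis. A small perturbation makes this pole drift as a power of time, and the power increases with the order of the solution. The wave collapses when a pole reaches the real axis.**

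## I. Introduction

Ablowitz and Musslimani [1] introduced an integrable NLS equation with a self-induced $\mathcal{PT}$-symmetric potential. In the defocusing case it reads
$$iq_t-\tfrac12q_{xx}+q^2(x,t)\,q^*(-x,t)=0. \tag{1}$$
Its mass and energy have no definite sign, so they do not prevent collapse.

Wen, Yan and Yang [2] constructed rational solitons of Eq. (1) of arbitrary order by a generalized Darboux transformation. They simulated the first three orders with small noise and reported almost stable propagation over a limited time. Li, Xu and Meng [3] found such solutions too, and tested the first two orders numerically. Xu et al. [4] later derived the large-time asymptotics of the unperturbed solutions of order $N\le4$.

For the focusing equation on zero background, Genoud [5] proved instability by blow-up using explicit solutions. Inverse scattering on a plane wave was developed in Ref. [6]. Rational solitons lie outside its usual assumptions, because their Jost functions have poles of order $N$ at the branch points. For other equations, perturbation of the embedded eigenvalues of algebraic solitons was studied in Refs. [7,8]. We know of no rigorous growth rate or lifespan for the rational solitons of Eq. (1), even at first order.

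In this paper we obtain both, for all orders. Put
$$\gamma=\frac{2N+2}{3}.$$
For perturbations of size $\varepsilon$ in the unweighted space $W^{2,1}(\mathbb R)$, we prove the following.

- The deviation is $O(\varepsilon(1+t)^\gamma)$ up to time $c\,\varepsilon^{-1/\gamma}$ (Theorem 1).
- The solitons drift by explicit multiples of $\varepsilon t^\gamma$ (Theorem 2).
- The rescaled lifespan $\varepsilon^{1/\gamma}T$ has an explicit limit (Theorem 3).
- At every order this limit is finite for an open set of directions, so $\gamma$ is sharp (Theorem 4).

Near the branch points we replace the Jost functions by solutions normalized at a finite point. This idea is due to Zhou [9] and to Bilman and Miller [10]. Here the discs shrink like $t^{-1/3}$ and the normalization points follow the two sound fronts, which makes the estimates uniform in time. The use of Yablonskii–Vorob'ev polynomials for rational NLS patterns goes back to Yang and Yang [11].

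## II. The nonlocal nonlinear Schrödinger equation

### A. Lax pair and rational solitons

We scale the background amplitude to one and replace $q$ by $e^{it}q$. Then Eq. (1) becomes
$$iq_t-\tfrac12q_{xx}+(qr-1)q=0,\qquad r(x,t)=q^*(-x,t), \tag{2}$$
with the Lax pair
$$\psi_x=(-i\lambda\sigma_3+Q)\psi,\qquad \psi_t=-\lambda\psi_x+\tfrac i2\sigma_3(qr-1-Q_x)\psi,\qquad Q=\begin{pmatrix}0&q\\ r&0\end{pmatrix}. \tag{3}$$
Introduce a uniformizing parameter $w$ by
$$\lambda=\frac{1+w^2}{1-w^2},\qquad k=\frac{2w}{1-w^2},\qquad \theta=ik(x-\lambda t).$$
The plane wave $q=1$ has the eigenfunction $g_0=e^\theta\big(\frac1{1+w},\frac i{1-w}\big)^T$. The branch points $\lambda=1,-1$ correspond to $w=0,\infty$. They are exchanged by $F^\vee(w)=F(1/w)/w$, and $\theta(1/w)$ is $\theta(w)$ with $x$ replaced by $-x$.

Fix $N\ge1$ and an odd polynomial with complex coefficients,
$$\chi_+(w)=-2i\xi w+\chi_3w^3+\dots+\chi_{2N-1}w^{2N-1},\qquad \beta=\operatorname{Im}\xi .$$
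Put $\chi_-(w)=-\chi_+(w^*)^*$. We say that $F$ satisfies the *edge conditions* if $w^Ne^{\chi_+}F$ and $w^Ne^{\chi_-}F^\vee$ are holomorphic at $0$ and contain none of the powers $w,w^3,\dots,w^{2N-1}$. Multiplication by a function of $\lambda$ that is holomorphic at $\pm1$ preserves these conditions.

For $\nu=\pm1$ consider
$$p_\nu=\frac1{1+\nu w}+\sum_{l=1}^N\big(c_l^+w^{-l}+c_l^-w^{l-1}\big). \tag{4}$$
The edge conditions on $e^\theta p_\nu$ are $2N$ linear equations for the $c_l^\pm$, with the same matrix for both $\nu$. Where this matrix is invertible, denote the solution by $p_\nu^0$ and set
$$g=e^\theta(p_1^0,\,ip_{-1}^0)^T,\qquad q_N=2p_1^0(1),\qquad r_N=2p_{-1}^0(-1).$$

The usual Baker-function argument [12] shows that $g$ solves (3). Indeed, the difference of the two sides of either equation satisfies the edge conditions. After multiplication by $e^{-\theta}$ its poles at $w=\pm1$ cancel, so it solves the homogeneous system and vanishes.

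The map $g\mapsto \frac iw(g_2^*,-g_1^*)^T(-x,t,-1/w^*)$ preserves the form (4) and the edge conditions, and hence fixes $g$. Therefore $r_N(x,t)=q_N^*(-x,t)$, and $q_N$ solves Eq. (2). This is the rational soliton of order $N$.

The solutions of Ref. [2] are the case $\xi=-i/2$, with $\chi_3,\chi_5,\dots$ encoding the parameters $b_j+ic_j$ used there. Their $(1,N)$-fold Darboux matrix $T(\lambda)$ makes the even parts of $e^{\chi_+}Tg_0$ and $e^{\chi_-}(Tg_0)^\vee$ vanish to order $2N+2$. Thus $k^{-N-1}Tg_0$ satisfies the edge conditions, and their $\widetilde q_{N+1}$ equals $(-1)^{N+1}e^{it}q_N$.

We call $q_N$ **admissible** if $\beta\ne0$ and the matrix is invertible for all $x\in\mathbb R$, $t\ge0$. The next subsection shows that invertibility for large $t$ follows from $\beta\neq0$. Time translations preserve the family and the value of $\beta$. So every member with $\beta\neq0$ is admissible once it is started after its last singularity, if it has any.

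### B. The linear system at large times

Assume $\beta\ne0$. The symbols $\lesssim$ and $O$ hide constants that depend only on $q_N$.

Let $Q_N$ be the Yablonskii–Vorob'ev polynomial, with $Q_1=\zeta$ and $Q_2=\zeta^3+4$. Let $\mathcal A(a_1,a_3)$ be the $N\times N$ matrix whose $(m,l)$ entry is the coefficient of $s^{2m-1}$ in $s^{N-l}e^{a_1s+a_3s^3}$. We use three known facts.

- $\det\mathcal A(-\zeta/2,1/6)$ is a nonzero constant multiple of $Q_N(\zeta)$ [13].
- The roots of $Q_N$ are simple [14].
- Exactly $\lceil N/2\rceil$ roots are real [15]. We denote them by $\zeta_j$.

By homogeneity, $\det\mathcal A(\pm1,0)\ne0$. Fix $L>1+\max|\zeta_j|$ so large that $\mathcal A$ is uniformly invertible for $a_1$ near $\pm1$ and $0\le a_3\le L^{-3}$.

Let $t\ge t_0$ be large and $x\ge0$. The values of $q$ for $x\le0$ are recovered from $r$. Put
$$h=(3t)^{-1/3},\qquad X_j^0=t+\xi-\frac{\zeta_j}{2h},\qquad \rho=\min\Big\{\frac1h,\ \min_j|x-X_j^0|\Big\}\gtrsim1 .$$
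Call $x$ *near* if $|x-t|\le L/h$. Take $\delta_+=h$ for near $x$ and $\delta_+=1/|x-t|$ otherwise. Take $\delta_-=1/(x+t)=O(h^3)$. At the two edges use the variables $s=2iw/\delta_\pm$ and the unknowns $C^\pm_l=(2i/\delta_\pm)^lc_l^\pm$. On $|s|\le1$,
$$\theta+\chi_+=\delta_+(x-t-\xi)s+\tfrac12t\delta_+^3s^3+O(\delta_+^2). \tag{5}$$
The same holds at the other edge with $(x,\xi,\delta_+)$ replaced by $(-x,\xi^*,\delta_-)$.

The edge conditions become a system $\mathbb AC=O(1)$. Its diagonal blocks are matrices $\mathcal A$, up to errors $O(\delta_\pm^2)$. The unknowns $C^-$ enter the $+$ equations with coefficients $O(h^3)$, and $C^+$ enters the $-$ equations with coefficients $O(h)$. The $-$ block is uniformly invertible, and so is the $+$ block unless $x$ is near.

For near $x$, the $+$ block is $\mathcal A(-\zeta/2,1/6)+O(h^2)$, where
$$\zeta=-2h(x-t-\xi),\qquad \zeta-\zeta_j=-2h(x-X_j^0).$$
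Since the roots are simple and $\operatorname{Im}\zeta=2h\beta$, we have $|Q_N(\zeta)|\gtrsim h\rho$. Taking the Schur complement gives, in all cases,
$$\|\mathbb A^{-1}\|+|C^0|\lesssim\frac1{h\rho}, \tag{6}$$
where $C^0$ is the solution for $p^0_\nu$. In particular $q_N$ is regular and uniformly bounded for $t\ge t_0$.

From now on $q_N$ is admissible. For bounded $t$ and large $|x|$, the same scaling with $\delta_\pm=1/|x|$ gives $c_l^\pm=O(|x|^{-l})$. These coefficients are rational in $x$, so all their derivatives are bounded. Letting $x\to\infty$ in the constant Wronskian gives
$$\det\big(g(w),g(-w)\big)=\frac{-4iw}{(1-w^2)^2}. \tag{7}$$

The vector
$$e(x)=\lim_{w\to0}w^Ng(x,0,w)=O\big((1+|x|)^{-N}\big)$$
is an eigenfunction at $\lambda=1$. It is nonzero, because otherwise the edge conditions would make the determinant (7) $O(w^3)$. Define the real-linear functional
$$\ell(u)=\int_{\mathbb R}\big[u(x)e_2(x)^2-u^*(-x)e_1(x)^2\big]\,dx. \tag{8}$$

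Its imaginary part does not vanish identically. If it did, then $e_2(x)=\pm ie_1^*(-x)$. The eigenfunction $(e_2^*(-x),-e_1^*(-x))^T$ at $\lambda=-1$ would then be a multiple of $\sigma_3e$. This gives $e_x=(i\sigma_3-Q)e=-e_x$, which is impossible for a nonzero decaying $e$.

### C. Riemann–Hilbert problem and stability estimate

Consider Eq. (2) with the initial condition
$$q(x,0)=q_N(x,0)+u_0(x),\qquad \varepsilon=\|u_0\|_{W^{2,1}}=\sum_{m=0}^2\|\partial_x^mu_0\|_{L^1}.$$
The equation for $u=q-q_N$ is a Schrödinger equation whose nonlinearity is locally Lipschitz on $H^1$. The standard contraction argument gives a unique maximal solution $u\in C([0,T);H^1)$, which depends continuously on the data. Schwartz data remain Schwartz. If $T=T(u_0)$ is finite, then $q$ is unbounded as $t\to T$. On any fixed time interval, Gronwall's inequality gives existence and $\|u\|_{H^1}=O(\varepsilon)$ for small $\varepsilon$.

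We derive a priori estimates for Schwartz $u_0$. The constants will not depend on $u_0$, so the final estimates extend to $W^{2,1}$ by density and continuous dependence. Fix $t_0\le t<T$ and $x\ge0$, and put
$$\kappa=\varepsilon(3t)^\gamma,\qquad \eta=\varepsilon h^{-2N-1}=\kappa h .$$
We assume that $\eta$ is smaller than a suitable constant.

**Jost solutions.** Let $U=Q-Q|_{q=q_N}$, and put
$$M=\big(e^{-\theta}g(w),\,e^{\theta}g(-w)\big),\qquad B=M^{-1}UM .$$
For $\pm\operatorname{Im}w\ge0$, $w\ne0,1,-1$, define $f^\pm=e^\theta Mc$ by the Volterra equations
$$c_1(x)=1+\int_{\pm\infty}^x(Bc)_1\,dy,\qquad c_2(x)=\int_{\pm\infty}^xe^{2ik(y-x)}(Bc)_2\,dy. \tag{9}$$
The exponential has modulus at most one, so $f^\pm$ exist and are holomorphic in their half-planes. They solve the first equation in (3). They also solve the second: its residual solves the first equation and, after multiplication by $e^{-\theta}$, tends to zero at the normalizing end.

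Write $e^{-\theta}f^\pm=(n_1,in_{-1})^T$, and let $q^{(1)}=q$, $q^{(-1)}=r$. Integration by parts in (9) gives the usual large-$\lambda$ behavior
$$n_\nu=\frac1{1+\nu w}+O(1)\quad(w\to-\nu),\qquad n_\nu=\tfrac12q^{(\nu)}+O(w-\nu)\quad(w\to\nu). \tag{10}$$
We use (10) only qualitatively, so its constants may depend on the solution.

**The contour.** In the disc $|w|<h$ we replace $f^\pm$ by the solution $F$ of (3) that equals $g(x_0,0,w)$ at the space-time point $(x_0,0)$. We take $x_0=-1/h$ if $x$ is near, and $x_0=x-t$ otherwise. In $|w|>1/h$ we do the same with $x_0=x+t$. In either disc, $F$ is a matrix entire in $\lambda$ times $g(x_0,0,w)$. Hence $F$ satisfies the edge conditions exactly.

This defines $n=n_\nu$ off the contour $\Gamma$ formed by the two circles and the real segments $h\le|w|\le1/h$. Orient $\Gamma$ so that the discs lie to the left of the circles and the upper half-plane lies to the left of the segments. The left and right boundary values satisfy
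$$J:=n_L-n_R=Vn_L,\qquad (Vn)(w)=-a(w)n(w)-b(w)e^{-2\theta}n(-w). \tag{11}$$
Since all the functions involved solve both equations in (3), the coefficients $a,b$ can be computed from (9) at time zero:

- On the segments, $a=\int_{\mathbb R}(Bc)_1dy$ and $b=\int_{\mathbb R}e^{2iky}(Bc)_2dy$, where $c$ belongs to $f^-$.
- On the circles, $a=c_1(x_0)-1$ and $b=e^{2ikx_0}c_2(x_0)$, where $c$ belongs to $f^+$ on the upper arcs and to $f^-$ on the lower arcs.

**Size of the jump.** Let $\omega=\varepsilon(|w|+|w|^{-1})^{2N+1}$, so that $\omega\lesssim\eta$ on $\Gamma$. Equation (7) and the pole order $N$ give $\|B\|_{L^1}\lesssim\omega$ near both edges.

For real $w$ with $\frac12\le|w|\le2$, the matrix $(1-w^2)M$ and its inverse are bounded, together with their derivatives in $y$. This matrix is diagonal at $w=-1$ and antidiagonal at $w=1$. So $\|B\|_{W^{2,1}}\lesssim\varepsilon$, and the diagonal entries of $B$ are $O(\varepsilon/|k|)$ in $W^{2,1}$. One integration by parts in (9) gives $|c_2|\lesssim\varepsilon/|k|$, and hence $\|\partial_y c_1\|_{L^1}\lesssim\varepsilon/|k|$. Two integrations by parts then give $|b|\lesssim\varepsilon/k^2$.

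On the segments $|e^{-2\theta}|=1$. On the circles $k=O(h)$ and $|x_0-x+\lambda t|\lesssim1/h$, so $e^{2ikx_0-2\theta}$ is bounded. Altogether,
$$\begin{aligned}&|a|+|be^{-2\theta}|\lesssim\omega&&\text{on }\Gamma,\\ &|a|\lesssim\varepsilon|1-w^2|,\quad |b|\lesssim\varepsilon|1-w^2|^2&&\text{for }\tfrac12\le|w|\le2.\end{aligned} \tag{12}$$

**Reduction to a finite system.** By (10) and (12), $J$ is bounded and vanishes at $w=\nu$. Let
$$\varphi(w)=\frac1{2\pi i}\int_\Gamma\frac{J(w')}{w'-w}\,dw' .$$
Then $p=n-\varphi$ has no jump, and by (10) it is a rational function of the form (4). Let $C$ be its scaled coefficients. Evaluation at $w=\nu$ gives
$$q^{(\nu)}=1+2\sum_{l=1}^N\big(\nu^lc_l^++\nu^{l-1}c_l^-\big)+2\varphi(\nu). \tag{13}$$

The Cauchy operator is bounded on $L^2(\Gamma)$ uniformly in $h$, because $\Gamma$ lies in a line and two circles [16]. Also $\|V\|_{L^2\to L^2}\lesssim\eta$. On $\Gamma$, the sum in (4) is $O(|C|/(1+|w|))$, so (12) gives $\|Vp\|_2\lesssim\eta h^{1/2}(1+|C|)$. Since $J=Vp+V\varphi_L$ and $\eta$ is small,
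$$\|J\|_2\lesssim\eta h^{1/2}(1+|C|),\qquad \|J-Vp\|_2\lesssim\eta^2h^{1/2}(1+|C|). \tag{14}$$
The Cauchy–Schwarz inequality now gives
$$\sup_{|w|\le h/2}\big(|\varphi|+|\varphi^\vee|\big)\lesssim\eta(1+|C|),\qquad |\varphi(\nu)|\lesssim\eta h^{1/2}(1+|C|). \tag{15}$$
For the second bound on $\frac12\le|w|\le2$, use the consequence of (12) that
$$\frac{|J(w)|}{|w-\nu|}\lesssim\varepsilon\big(1+|C|+|\varphi_L(w)|+|\varphi_L(-w)|\big).$$

Both $e^\theta(p+\varphi)$ and $e^\theta p^0$ satisfy the edge conditions. For $D=C-C^0$, Cauchy's estimates and (15) therefore give $|\mathbb AD|\lesssim\eta(1+|C|)$. By (6),
$$|D|\lesssim\frac\kappa\rho(1+|C|). \tag{16}$$

Suppose $\kappa\le c_0\rho$ for a small constant $c_0$. Then $\eta\le c_0$, and (6) and (16) give $1+|C|\lesssim1/(h\rho)$. From (13), (15) and (16) we conclude that
$$|q-q_N|+|r-r_N|\lesssim\kappa/\rho\qquad\text{whenever }\kappa\le c_0\rho . \tag{17}$$
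Since $\rho\gtrsim1$, this bounds $q$ on the whole line while $\kappa$ is small. Together with the estimate on $[0,t_0]$ and the continuation criterion, it proves our first result.

**Theorem 1.** *Let $q_N$ be admissible. There are constants $c,\varepsilon_0,C>0$ such that every $u_0$ with $0<\varepsilon=\|u_0\|_{W^{2,1}}\le\varepsilon_0$ satisfies $T(u_0)>c\,\varepsilon^{-1/\gamma}$ and*
$$\|q(\cdot,t)-q_N(\cdot,t)\|_{L^\infty}\le C\varepsilon(1+t)^\gamma,\qquad 0\le t\le c\,\varepsilon^{-1/\gamma}.$$

### D. Soliton drift and collapse time

Fix a real root $\zeta_j$ and put $\vartheta=s^3/6-\zeta_js/2$. The null vectors of $\mathcal A(-\zeta_j/2,1/6)$ correspond to the polynomials $P$ of degree at most $N-1$ for which $G=e^\vartheta P$ has odd part $O(s^{2N+1})$.

For such a $P\ne0$, the expression $G'(s)G(-s)+G(s)G'(-s)$ is a polynomial of degree $2\deg P+2$. It also vanishes to order $2N$ at the origin. Hence $\deg P=N-1$, the kernel is one-dimensional, and this polynomial is a nonzero multiple of $s^{2N}$. The even and odd parts of $G$ therefore begin as
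$$G_{\rm e}=\mu_0+O(s^2),\qquad G_{\rm o}=\mu_1s^{2N+1}+O(s^{2N+3}),\qquad \mu_0\mu_1\ne0. \tag{18}$$

Normalize $P$ to be monic, so that its coefficients lie in $\mathbb Q(\zeta_j)$. Put $\Pi=s^{-N}P=s^{-1}+\cdots$, and define
$$I_j=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{\Pi(s)^2}{s^{2N+1}}\,e^{s^3/3-\zeta_js}\,ds,\qquad d_j=(-1)^N2^{2N-1}I_j\,\ell(u_0)\,(3t)^\gamma . \tag{19}$$
The path passes to the right of the origin. The constants $I_j$ are real.

**Theorem 2.** *Let $q_N$ be admissible and $K,R>0$. There is $t_1$ such that, if $t_1\le t<T(u_0)$, $\kappa\le K$ and $|x-\operatorname{Re}X_j^0|\le R$, then*
$$\begin{aligned}(x-X_j^0)(q_N-1)&=i+O(t^{-1/3}),\\ (x-X_j^0)(q-q_N)&=d_j(q-1)+O\big(\kappa t^{-1/6}(1+|q|)\big).\end{aligned}$$
*The same holds for $r$, with $-i$ in place of $i$. The constants depend only on $q_N,K,R$.*

Adding the two relations gives
$$(x-X_j)(q-1)=i+O\big(t^{-1/6}(1+|q|)\big),\qquad X_j=X_j^0+d_j. \tag{20}$$
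Thus the soliton $1+i/(x-X_j^0)$ keeps its shape while its pole moves by $d_j$.

*Proof.* For large $t$, the point $x$ is near and $\eta\le Kh$ is small. Put $Z=1+h|C|$ and $C_1=C_1^+$.

*Step 1: the dominant coefficient.* By (5) and (15), the edge conditions give $C^-=O(Z)$ and $\mathcal A(-\zeta_j/2,1/6)C^+=O(Z)$. Since the kernel is spanned by $\Pi$, the function $p-C_1\Pi$ has the form (4) with scaled coefficients $O(Z)$. Also $|D|\lesssim\kappa Z/h$ by (16). Equations (13) and (15) then give
$$q^{(\nu)}-1=-i\nu hC_1+O(h^{1/2}Z),\qquad q^{(\nu)}-q_N^{(\nu)}=-i\nu hD_1^++O(\kappa h^{1/2}Z). \tag{21}$$
In particular $Z\lesssim1+|q^{(\nu)}|$.

*Step 2: a solvability condition.* If $e^\theta Y$ satisfies the edge conditions, then
$$\operatorname*{Res}_{s=0}\ e^{\theta+\chi_+-\vartheta}\,Y(s)\,\Pi(-s)=0. \tag{22}$$
Indeed, this function is $s^{-2N}$ times a product of two holomorphic functions with no odd terms below order $2N+1$. By (5), the exponent is $h(x-X_j^0)s+O(h^2)$.

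For $Y=p^0$, Eq. (22) gives $h(x-X_j^0)C_1^0=-1+O(h)$. Since $q_N^{(\nu)}-1=-i\nu hC_1^0+O(h)$, this proves the first relation.

For $Y=p-p^0+\varphi$, we use $\operatorname{Res}_{s=0}\Pi(-s)/(s'-s)=\Pi(-s')$ and obtain
$$-h(x-X_j^0)D_1^++\frac1{2\pi i}\int_\Gamma J\,\Pi(-s)\,ds=O(\kappa hZ). \tag{23}$$
By (14) and Step 1, $\|J-C_1V\Pi\|_2\lesssim\eta h^{1/2}Z$. Moreover $ds=2i\,dw/h$ and $\|\Pi(-s)/h\|_2\lesssim h^{-1/2}$. So we may replace $J$ by $C_1V\Pi$ in (23).

*Step 3: the leading jump.* The part $|w|\ge\frac12$ contributes $O(\eta h)$ to $\int(V\Pi)\Pi(-s)\,ds$. For $|w|\le\frac12$ we have $e^{-\theta}g=w^{-N}(e+O(w))$ at time zero, uniformly on the line. Put $v_0(y)=u_0^*(-y)$. By (7),
$$B_{11}=(-1)^N\,\frac{i\,(u_0e_2^2-v_0e_1^2)}{4w^{2N+1}},\qquad B_{21}=-\frac{i\,(u_0e_2^2-v_0e_1^2)}{4w^{2N+1}},$$
up to errors $O(\omega|w|)$ in $L^1$.

We have $|e^{2iky}-1|\,|e(y)|^2\lesssim|w|$ for real $w$. The same bound holds on the upper arc for $y\ge x_0$. On the circle, the region $y<x_0=-1/h$ contributes only $O(\eta h)$ to $\|B\|_{L^1}$. Put
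$$A=\frac{i\ell(u_0)}{4w^{2N+1}}=\frac{(-1)^{N+1}2^{2N-1}\ell(u_0)}{(hs)^{2N+1}} .$$
Up to errors $O(\omega(|w|+\omega))$, Eq. (9) gives
$$(a,b)=\begin{cases}((-1)^NA,\,-A)&\text{on the segments},\\ (-(-1)^NA,\,A)&\text{on the upper arc},\\ (0,0)&\text{on the lower arc}.\end{cases}$$
These errors contribute $O(\eta(h+\eta))$ to the integral.

On the segments and the upper arc,
$$|e^{-2\theta}-e^{-2\vartheta}|\lesssim\min(1,h|s|^5)\le h^{1/2}|s|^{5/2},\qquad |A\,\Pi(-s)^2|\lesssim\eta|s|^{-5}.$$
Replacing $\theta$ by $\vartheta$ therefore costs $O(\eta h^{1/2})$. Reversing the orientation of the upper arc removes the change of sign. Extending the segments to infinity, we find
$$\frac1{2\pi i}\int_\Gamma(V\Pi)\Pi(-s)\,ds=\frac1{2\pi i}\int_{-i\infty}^{i\infty}A\big[e^{-2\vartheta}\Pi(-s)^2-(-1)^N\Pi(s)\Pi(-s)\big]ds+O(\eta h^{1/2}),$$
where the path now passes to the left of the origin.

The rational term integrates to zero, by closing the path to the left. After the substitution $s\to-s$, the other term equals $hd_j$. So (23) becomes
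$$-h(x-X_j^0)D_1^++hd_jC_1=O(\kappa h^{1/2}Z).$$
Multiplying by $i\nu$ and using (21) proves the second relation. ∎

Since $\operatorname{Im}X_j=\beta+\operatorname{Im}d_j$, a pole may reach the real axis. For a direction $u$ with $\|u\|_{W^{2,1}}=1$, define
$$\kappa_*(u)=\min\Big\{\frac{|\beta|}{2^{2N-1}|I_j\operatorname{Im}\ell(u)|}\ :\ (-1)^N\beta I_j\operatorname{Im}\ell(u)<0\Big\}.$$
The minimum is over $j$, and $\kappa_*=\infty$ if no index qualifies.

**Theorem 3.** *For every admissible $q_N$ and every such $u$,*
$$\lim_{\varepsilon\downarrow0}\varepsilon^{1/\gamma}\,T(\varepsilon u)=\tfrac13\,\kappa_*(u)^{1/\gamma}.$$

*Proof.* For the lower bound, fix $K<\kappa_*$ and $R\ge K/c_0$, and consider large $t<T$ with $\kappa\le K$. Outside the windows $|x-\operatorname{Re}X_j^0|\le R$, estimate (17) bounds $q$ and $r$ for $x\ge0$. Inside them, $|\operatorname{Im}X_j|\ge|\beta|(1-K/\kappa_*)$, so (20) and its analogue for $r$ bound both functions. The initial time interval is covered by Gronwall's inequality. Hence, for small $\varepsilon$, the solution exists until $\kappa=K$.

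For the upper bound, let $\kappa_*<K<\infty$ and let $j$ attain the minimum. Suppose that the solution exists until $\kappa=K$ for a sequence $\varepsilon\to0$. Use the coordinates $\tilde x=x-\operatorname{Re}X_j^0$ and $\kappa$ on the rectangle
$$|\tilde x|\le R,\qquad \kappa_*/2\le\kappa\le K .$$
For large fixed $R$, the function $H=x-X_j$ is an invertible real-affine map, independent of $\varepsilon$, with a zero inside the rectangle.

On this rectangle $t\to\infty$ uniformly as $\varepsilon\to0$. By (20), $|q-1|$ is bounded below there, and $i/(q-1)=H+o(1)$ uniformly. So $i/(q-1)$ is continuous, has no zero, and has winding number $\pm1$ along the boundary. This is impossible. ∎

### E. Drift constants and dynamical behaviors

It remains to show that the $I_j$ are not all zero. Let
$$A_m=\frac1{2\pi i}\int_{-i\infty}^{i\infty}s^{-m}e^{2\vartheta}ds,$$
with the path passing to the right of the origin and its ends bent to $\arg s=\pm\pi/3$. Then $A_0=\operatorname{Ai}(\zeta_j)$ and $A_{-1}=-\operatorname{Ai}'(\zeta_j)$. Integrating $(s^{-m}e^{2\vartheta})'$ gives
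$$mA_{m+1}=A_{m-2}-\zeta_jA_m,\qquad m\ge1. \tag{24}$$

**Case I. First-order rational solitons.** Here $\zeta_1=0$ and $\Pi=1/s$, so
$$I_1=A_5=-\tfrac14\operatorname{Ai}'(0)>0,\qquad d_1=-\frac{3\,\ell(u_0)}{2\,\Gamma(1/3)}\,t^{4/3}.$$
For the soliton of Ref. [2], which is admissible with $\beta=-\frac12$, we have
$$q_1=1+\frac{2+4it}{2(x^2-t^2)+2ix-1},\qquad \ell(u)=\int_{\mathbb R}\frac{x^2u^*(-x)-(1-ix)^2u(x)}{(2x^2+2ix-1)^2}\,dx .$$
If $\operatorname{Im}\ell(u)<0$, the perturbation $\varepsilon u$ causes collapse at the time
$$T(\varepsilon u)\sim\Big(\frac{\Gamma(1/3)}{3\varepsilon\,|\operatorname{Im}\ell(u)|}\Big)^{3/4}.$$

**Case II. Second-order rational solitons.** Put $\varrho=4^{1/3}$. Then $\zeta_1=-\varrho$, $P=s-2/\varrho$, and $I_1=A_7-\varrho^2A_8+\varrho A_9$. The recurrence (24) gives
$$\begin{aligned}A_7&=\tfrac{\varrho}{20}A_0+\tfrac{7\varrho^2}{120}A_{-1}+\tfrac3{10}A_1,\\ A_8&=\tfrac{11\varrho^2}{840}A_0+\tfrac{13}{140}A_{-1}+\tfrac{4\varrho}{35}A_1,\\ A_9&=\tfrac{13}{560}A_0+\tfrac{29\varrho}{840}A_{-1}+\tfrac{11\varrho^2}{280}A_1 .\end{aligned}$$
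Therefore
$$I_1=\frac{\varrho}{48}\operatorname{Ai}(-\varrho)>0,$$
because the first zero of $\operatorname{Ai}$ lies below $-2$. The drift is quadratic in time.

**Case III. Rational solitons of order $N\ge3$.** There are now at least two real roots. We show in three steps that at most one $I_j$ vanishes.

*Reduction to Airy values.* The identities behind (24) give
$$s^{-4N-1}G^2=(Se^{2\vartheta})'+(\alpha_{-1}s^{-1}+\alpha_0+\alpha_1s)e^{2\vartheta}. \tag{25}$$
Here $S$ is a polynomial in $1/s$ without constant term, and the $\alpha_m$ lie in $\mathbb Q(\zeta_j)$.

Taking residues shows that $\alpha_{-1}$ is the coefficient of $s^{4N}$ in $G^2$. By (18), this equals the same coefficient in $G_{\rm e}^2-G_{\rm o}^2=P(s)P(-s)$, which is zero. Hence
$$I_j=\alpha_0\operatorname{Ai}(\zeta_j)-\alpha_1\operatorname{Ai}'(\zeta_j). \tag{26}$$

*The pair $(\alpha_0,\alpha_1)$ is nonzero.* Suppose both vanish. Then (25) forces $S=O(s^{-2N-5})$ at infinity. Put $W_+=Se^{2\vartheta}$ and $W_-(s)=W_+(-s)$, so that $W_\pm'=s^{-4N-1}G(\pm s)^2$. Let $W_0=O(s^{-2N-2})$ be the rational primitive of $s^{-4N-1}P(s)P(-s)$. The function
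$$\Phi=W_+G(-s)^2-2W_0G(s)G(-s)+W_-G(s)^2$$
is a Laurent polynomial and is $O(s^{-4})$ at infinity. It can be rewritten as
$$\tfrac14\Phi=G_{\rm e}^2W_{\rm oo}-2G_{\rm e}G_{\rm o}W_{\rm eo}+G_{\rm o}^2W_{\rm ee},$$
where $W_{\rm ee},W_{\rm eo},W_{\rm oo}$ are meromorphic primitives of $s^{-4N-1}$ times $G_{\rm e}^2$, $G_{\rm e}G_{\rm o}$ and $G_{\rm o}^2$.

By (18), $\Phi$ is holomorphic at $0$, so $\Phi\equiv0$. Its constant term gives $W_{\rm oo}(0)=0$. But then the coefficient of $s^2$ in $\Phi/4$ is
$$\mu_0^2\mu_1^2\Big(\frac12+\frac2{2N-1}-\frac1{4N}\Big)\ne0,$$
a contradiction.

*Two constants cannot vanish together.* First let $\zeta_j=0$. Uniqueness of $P$ and $P(0)\ne0$ imply that $P$ is a polynomial in $s^3$, and so $N\equiv1\pmod 3$. The reduction (25) then preserves exponents modulo $3$, which gives $\alpha_0=0$. Thus $I_j=-\alpha_1\operatorname{Ai}'(0)\ne0$.

Now let $\zeta_1\ne\zeta_2$ be nonzero real roots. Let $\mathcal Y(\zeta)\in SL_2$ be the fundamental matrix of $y''=\zeta y$ with $\mathcal Y(0)=I$. The differential Galois group of the Airy equation is $SL_2$ [17].

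The pair of equations $y''=\zeta_i^3zy$, $i=1,2$, has group $SL_2\times SL_2$; this is Kolchin's argument [18]. Otherwise Goursat's lemma would make their symmetric squares isomorphic. That is impossible, because their exponents at infinity are $0,\pm\frac43\zeta_i^{3/2}z^{3/2}$ and $\zeta_1^3\ne\zeta_2^3$.

Set $z=v^{2/3}$. It follows that the four $E$-functions
$${}_0F_1\big(;\tfrac23;\zeta_i^3v^2/9\big),\qquad {}_0F_1\big(;\tfrac43;\zeta_i^3v^2/9\big),\qquad i=1,2,$$
and their derivatives generate a field of transcendence degree six over $\overline{\mathbb Q}(v)$. They satisfy a first-order linear system over $\overline{\mathbb Q}(v)$ that is regular at $v=1$.

The Siegel–Shidlovskii theorem [19] states that, for $E$-functions forming a solution of such a system, the values at a nonzero regular algebraic point have the same transcendence degree over $\overline{\mathbb Q}$ as the functions have over $\overline{\mathbb Q}(v)$. So $(\mathcal Y(\zeta_1),\mathcal Y(\zeta_2))$ lies on no proper subvariety of $SL_2\times SL_2$ defined over $\overline{\mathbb Q}$.

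If $I_1=I_2=0$, then by (26) the two rows $(\alpha_0,-\alpha_1)_i\,\mathcal Y(\zeta_i)$ both annihilate $(\operatorname{Ai}(0),\operatorname{Ai}'(0))^T$. The rows are therefore proportional. This condition defines such a proper subvariety, a contradiction.

The three cases give the sharpness statement.

**Theorem 4.** *For every $N\ge1$, at least one $I_j$ is nonzero, and at most one is zero. Let $q_N$ be admissible and $\|u\|_{W^{2,1}}=1$.*

*(i) If $\ell(u)\ne0$, there are $c,t_1>0$ such that the solution with $u_0=\varepsilon u$ satisfies*
$$\|q(\cdot,t)-q_N(\cdot,t)\|_{L^\infty}\ge c\,\varepsilon t^\gamma,\qquad t_1\le t\le c\,\varepsilon^{-1/\gamma}.$$

*(ii) If $\operatorname{Im}\ell(u)\ne0$, which holds on an open dense set of directions, then at least one of $\kappa_*(u)$ and $\kappa_*(-u)$ is finite. For that sign and all small $\varepsilon$, the solution collapses at a time asymptotic to $\frac13(\kappa_*/\varepsilon)^{1/\gamma}$.*

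*Proof.* Choose $j$ with $I_j\ne0$. For (i), take $x=\operatorname{Re}X_j^0$. Theorem 1 and the first relation of Theorem 2 bound $|q-1|$ above and below when $c$ is small and $t_1$ is large. The second relation then gives $|q-q_N|\gtrsim|d_j|$.

For (ii), $\operatorname{Im}\ell$ is a nonzero continuous real-linear functional by Sec. IIB. It changes sign with $u$, so Theorem 3 applies with finite $\kappa_*$ to one of $\pm u$. ∎

## III. Conclusions and discussions

We have found the sharp growth rate and the sharp lifespan of perturbed rational solitons of the defocusing NNLS equation at every order. Theorem 1 is a rigorous counterpart of the temporary stability reported in Refs. [2,3]. Theorems 3 and 4 show that no admissible rational soliton is stable for all time.

The worst-case lifespans at the first three orders scale as $\varepsilon^{-3/4}$, $\varepsilon^{-1/2}$ and $\varepsilon^{-3/8}$, so higher-order solitons are more fragile. To leading order, the collapse time depends on the perturbation only through the single number $\operatorname{Im}\ell(u_0)$.

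Three questions remain open. When $\kappa_*=\infty$, the solution outlives every multiple of $\varepsilon^{-1/\gamma}$, but we do not determine its later behavior. For $N\ge3$, we have not excluded that one $I_j$ vanishes, which affects none of the theorems. Finally, our proof uses integrability of the perturbation and does not cover all of $H^1$.
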